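\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}

\newcommand{\XX}{\mathcal X}
\newcommand{\XT}{\widetilde{\mathcal X}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bPsi}{\overline\Psi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}

\title{Motives of $GL_1(A)$ and $SL_1(A)$ beyond prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the motives and the motivic cohomology of $GL_1(A)$ and $SL_1(A)$, where $A$ is a central simple algebra of any degree $n$ over a perfect field $F$. Whenever the index of $A$ is squarefree, we decompose both motives into indecomposable summands, one prime at a time. We also prove that this is exactly the range in which they can be assembled from Tate motives and the motive of the Severi--Brauer variety.

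For split $A$ both motives are sums of Tate motives \cite{Pu}. For $n$ prime, Shinder, following an idea of Suslin, wrote $M(GL_1(A))$ as an extension of a Tate motive by a Tate motive over the \v Cech simplicial scheme of $SB(A)$. He found the slices of the latter and, up to an undetermined unit, the second differential of the slice spectral sequence \cite[Theorems 4.6, 4.7]{Sh}. Again for $n$ prime, Karpenko and Merkurjev \cite{KM} decomposed the motives of equivariant compactifications of $SL_1(A)$, and Merkurjev \cite{Me} expressed $M(SL_1(A))$ as a symmetric algebra. Spectral sequences for $SB(A)$ itself are studied in \cite{KL} and \cite{Ta}.

We first compute the slices and the second differential for every $A$, and show that the unit is $\pm1$ (Theorem \ref{Slices}). Suppose next that a prime $p$ divides $\ind A$ exactly once, and take coefficients in $\ZZ_{(p)}$. Let $S$ be the Severi--Brauer variety of the $p$-primary division component of $A$. From $M(S)$ we construct explicit invertible motives $T_i$ and indecomposable motives $L_k$. Our main results (Theorems \ref{MainGL} and \ref{MainSL}) are the decompositions
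\begin{align*}
M(GL_1(A))&\cong\bigotimes_{i=1}^{n/p}(\ZZ_{(p)}\oplus T_i)\ \oplus\ (\text{twists and shifts of }M(S)),\\
M(SL_1(A))&\cong\Big(\bigoplus_{k=0}^{p-1}L_k\Big)\otimes\bigotimes_{i=2}^{n/p}(\ZZ_{(p)}\oplus T_i)\ \oplus\ (\text{twists and shifts of }M(S)),
\end{align*}
with explicit multiplicities. They give the motivic cohomology in all weights in terms of that of $S$ and of its \v Cech scheme. They also reduce all higher differentials to those for $S$; for $GL_1(A)$ the last nonzero one is $d_p$ (Corollary \ref{AllWeights}). An integral decomposition follows (Corollary \ref{Integral}).

The hypothesis on the index cannot be weakened (Theorem \ref{Criterion}). If $p^2$ divides $\ind A$, then neither motive is an extension of Shinder's type. Moreover, $M(SL_1(A))$ cannot then be built from the motives of any projective homogeneous varieties. This last statement uses the recent proof of Suslin's conjecture on $SK_1$ by Baek and Merkurjev \cite{BM}. We do not give another description of $M(SL_1(A))$ in that case.

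Our tools are two functors $\Psi$ and $\Phi$, modelled on the fixed point functors of Bachmann \cite{Ba} and the isotropic motives of Vishik \cite{Vi}. The map $\kappa$ of Proposition \ref{Theta} is a twisted form of one of the maps in Miller's splitting of unitary groups \cite{Mi}, which Gant \cite{Ga} adapted to the split group $GL_n$. Merkurjev's theorem in prime degree is an input to Section 5.

The following notation is used throughout.

$\bullet$ $F$ is a perfect field, so its characteristic does not divide $\ind A$. The coefficient ring $\Lambda$ is $\ZZ$ or $\ZZ_{(p)}$.

$\bullet$ $DM(X)$ is the category of motives over a smooth scheme $X$, with infinite sums and with the Tate twist inverted \cite{CD}. We write $M_X$ for the pull-back of $M\in DM(F)$, and $M_X(Z)$ for the motive of a smooth $X$-scheme $Z$. If $\Lambda=\ZZ_{(p)}$ and $p\ne\operatorname{char}F$, geometric motives over $F$ are dualizable \cite{Ke}.

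$\bullet$ We put $\{q\}=(q)[2q]$ and say that $\Lambda\{q\}[-r]$ has \emph{weight} $q$ and \emph{length} $r$. A bigraded free $\Lambda$-module of finite rank is regarded as a sum of such motives. A \emph{Tate motive} is a finite iterated extension of them.

$\bullet$ For a finite set $I$ of positive integers, $|I|$ is its sum and $l(I)$ its cardinality.

\section{Varieties associated to central simple algebras}

\subsection{Chern classes of automorphisms}

Let $g$ be an automorphism of a vector bundle $E$ of rank $r$ on a smooth scheme $X$. Gluing by $g$ gives a bundle $E_g$ on $X\times S^1$, where $S^1$ is the simplicial circle. If $\epsilon$ generates $H^{1,0}(S^1)$, the formula
$$c(E_g)=c(E)\Big(1+\epsilon\sum_{i\ge1}c_i(g)\Big)$$
defines classes $c_i(g)\in H^{2i-1,i}(X)$. Up to sign conventions, these are the higher Chern classes of $[g]\in K_1(X)$. Put $c_I=\prod_{i\in I}c_i$. We need four properties.

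\begin{itemize}
\item[(C1)] $c_i(gg')=c_i(g)+c_i(g')$ and $c_i(g\oplus 1)=c_i(g)$.
\item[(C2)] For a line bundle $\mathcal L$ with first Chern class $h$, we have $c_i(g\otimes\mathcal L)\equiv c_i(g)-(i-1)h\,c_{i-1}(g)$ modulo $h^2$.
\item[(C3)] $\sum_{k=0}^r c_k(E)c_{j-k}(g)=0$ for $j>r$.
\item[(C4)] The classes $c_I$ of the tautological automorphism, for $I\subset\{1,\dots,r\}$, give an isomorphism $M_X(\mathbf{GL}(E))\cong\bigoplus_I\Lambda\{|I|\}[-l(I)]$. Those with $1\notin I$ do the same for $\mathbf{SL}(E)$. On $GL_r$ the class $c_r$ is, up to sign, the pull-back of the canonical class in $H^{2r-1,r}(\mathbb A^r-\{0\})$ under $g\mapsto gv$, for any $v\neq0$.
\end{itemize}
Property (C3) says that $c_j(E_g)=0$ for $j>r$. For the others see \cite{Pu} and \cite[Section 4.1]{Sh}.

\subsection{Stiefel varieties}

Let $D$ be a central division algebra and put $\Gamma_m=GL_m(D)$. For $0\le a\le m$ embed $\Gamma_a$ in the upper left corner of $\Gamma_m$, and put $V_{m,a}=\Gamma_m/\Gamma_a$. The stabilizer of the last basis vector is $\Gamma_{m-1}\ltimes D^{m-1}$. Hence the last column makes $V_{m,m-1}$ an affine bundle over the open subset of unimodular columns in $D^m$.

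\begin{lemma}\label{LocTriv}
The torsors $\Gamma_m\to V_{m,a}$ and $\Gamma_m\to\Gamma_m/(\Gamma_1\times\Gamma_{m-1})$ are Zariski locally trivial. So is the $SL_1(D)$-torsor $SL_m(D)\to V_{m,1}$.
\end{lemma}

\begin{proof}
Over a local ring $\OO$, torsors under $\Gamma_a$ are trivial by Hilbert 90. This settles the first two cases. The ring $D\otimes\OO$ is semilocal, so an element of $\Gamma_m(\OO)$ is a product of elementary matrices followed by an element of $\Gamma_1(\OO)$. A local section of $\Gamma_m\to V_{m,1}$ can therefore be chosen with values in $SL_m(D)$.
\end{proof}

\section{The slice filtration}

Let $Y$ be a smooth projective geometrically connected variety. Write $\XX_Y$ for the motive of its \v Cech simplicial scheme, and put $\XT_Y=\cone(\XX_Y\to\Lambda)$. In the following list $U$ is a smooth scheme.

\begin{itemize}
\item[(X1)] $\XX_Y$ is the colimit of a tower whose cones are summands of $M(Y^{s+1})[s]$, $s\ge0$. We have $M(Y)\otimes\XT_Y=0$, and all morphisms $M\otimes\XX_Y\to M'\otimes\XT_Y$ vanish.
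\item[(X2)] If $Z\subset U$ is closed and $Y$ has a point over every residue field of $Z$, then $M(U-Z)\otimes\XT_Y\cong M(U)\otimes\XT_Y$.
\item[(X3)] $M(U)\otimes\XT_Y$ has no motivic cohomology in weights $\le0$.
\item[(X4)] $\Hom(M(U)\otimes\XT_Y,\XT_Y\{j\}[k])$ is zero for $k>0$. For $k=0$ it is the cokernel of the push-forward $CH^{j+\dim Y}(U\times Y)\to CH^j(U)$.
\end{itemize}
For (X1) and (X2) see \cite{V1} and \cite[Lemma 3.4]{Sh}. The other two follow from (X1). For (X3) note that $U\times Y^s$ has the same connected components as $U$. For (X4) use duality for $Y^s$ and the vanishing of $H^{a,b}$ of a smooth scheme for $a>2b$.

\subsection{The functor $\Psi$}

Let $S$ be the Severi--Brauer variety of an algebra of period $e$, and put $\XX=\XX_S$. The thick subcategory $DT(\XX)$ generated by the twists of $\XX$ carries the slice filtration of \cite{V1}. We denote the slices by $\nu^q$.

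A \emph{frame} of $M\in DM(F)$ is an isomorphism $M_S\to B_S$, where $B$ is a bigraded free module of finite rank. We call $M$ \emph{$S$-split} if it has a frame, and then put $\Psi M=B$. In frames, a morphism $f$ is a matrix over $H^{*,*}(S)$, and this matrix is triangular with respect to weight. Its diagonal part is a map of bigraded modules $\Psi f$.

Thus $\Psi$ is a tensor functor. It can be computed over $\overline F$, so it does not depend on $S$. Triangularity has three consequences. Summands of $S$-split motives are $S$-split. If $\Psi f$ is split injective, then $\cone(f)$ is $S$-split. If $\Psi f$ is invertible, then so is $f_S$, and hence so is $f\otimes\XX$. We abbreviate $\Psi M(X)$ to $\Psi(X)$.

Fix a point of the projective space $\overline S=S_{\overline F}$, and let $h$ be the hyperplane class. Given a frame $\phi$, let $\phi_0$ be its fibre at that point, regarded as a constant frame over $\overline S$. Write the part of $\phi\phi_0^{-1}$ with entries in $H^{2,1}(\overline S)$ as $-h\Delta$. The operator $\Delta$ on $\Psi M$ raises weight by one and preserves length. Let $\partial$ be its reduction modulo $e$.

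\begin{lemma}\label{Partial}
Let $M$ be $S$-split.

1. The operator $\partial$ is independent of the frame and commutes with morphisms. On a tensor product it acts as $\partial\otimes1+1\otimes\partial$.

2. $M\otimes\XX$ lies in $DT(\XX)$. Its slices are $\nu^q=\Psi_qM\otimes\XX$, where $\Psi_q$ is the part of weight $q$.

3. The connecting morphism $\nu^q\to\nu^{q+1}[1]$ is $\pm\mu\partial$, where $\mu\in H^{3,1}(\XX)\cong\Lambda/e$ is the Brauer class.
\end{lemma}

\begin{proof}
1. Keeping only the bidegrees $(0,0)$ and $(2,1)$ defines a ring homomorphism $H^{*,*}(\overline S)\to\Lambda[h]/h^2$. It sends the matrix of $f:M\to M'$ to $(1-h\Delta')\,\Psi f\,(1+h\Delta)$. This matrix is defined over $S$ and $\operatorname{Pic}S=\ZZ\, eh$. Hence $\Delta'\circ\Psi f\equiv\Psi f\circ\Delta$ modulo $e$. The case $f=1$ gives independence of the frame. For the last claim use the tensor product of two frames.

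2. Let $q$ be the least weight in $\Psi M$. Then $H^{*,q}(M\otimes M(S^{s+1}))=(\Psi_qM)^*$ for all $s$, and all face maps act as the identity. So $H^{*,q}(M\otimes\XX)=(\Psi_qM)^*$, which gives a morphism $M\otimes\XX\to\Psi_qM\otimes\XX$. Its fibre is $S$-split and has only the remaining weights. We conclude by induction.

3. Use the spectral sequence $H^{t,1}(S^{s+1})\Rightarrow H^{s+t,1}(\XX)$. The row $t=1$ is constant. The row $t=2$ is
$$\operatorname{Pic}(S^{s+1})=\Big\{\sum_{i=0}^s a_ih_i:\ e\mid\sum a_i\Big\},$$
where $h_i$ is the hyperplane class of the $i$-th factor. It is a subcomplex of the acyclic complex $\ZZ^{s+1}$, with constant quotient $\ZZ/e$. So the only nonzero groups are $H^{1,1}(\XX)=H^{1,1}(S)$ and $H^{3,1}(\XX)=\Lambda/e$. The latter is generated by the cocycle $h_1-h_0$. This class is the obstruction to descending $\OO(1)$ to $S$, so it is $\pm\mu$.

A frame splits the slice filtration over $S$. Hence the entries of the connecting morphism lying in $H^{1,1}(\XX)$ vanish. The entries in $H^{3,1}(\XX)$ are represented by the difference of the two pull-backs of this splitting to $S\times S$, which is $\pm(h_1-h_0)\Delta$.
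\end{proof}

The slice spectral sequence of $M$ in weight $b$ is
$$E_2^{s,q}=H^{s+q,b}(\Psi_qM\otimes\XX)\Longrightarrow H^{s+q,b}(M\otimes\XX).$$
Its differential $d_r$ lowers the row index $q$ by $r-1$.

\begin{example}\label{ExS}
The first projection $S\times S\to S$ is a projective bundle with hyperplane class $h_1-h_0$. The powers of this class form a frame of $M(S)$. Let $u_i\in\Psi(S)$ be the class of a linear subspace of dimension $i$. The binomial formula gives $\partial u_{i-1}=iu_i$.
\end{example}

\subsection{The functor $\Phi$}\label{SecPhi}

In the rest of this section $\Lambda=\ZZ_{(p)}$, $D$ is a division algebra of prime degree $p$, $S=SB(D)$ and $R=M(S)$. Put $\XT=\XT_S$.

Call $M$ \emph{admissible} if it is geometric and $S$-split, and $M\otimes\XT$ is a finite sum of objects $\XT\{q\}[-r]$. By (X4), a morphism between such sums is triangular with respect to length, and its diagonal part is a map of bigraded $\Fp$-vector spaces. This defines a tensor functor $\Phi$ from admissible motives to bigraded $\Fp$-vector spaces. Summands, duals and tensor products of admissible motives are admissible.

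\begin{lemma}\label{Conserv}
Let $M$ and $M'$ be admissible.

1. A morphism $f:M\to M'$ is invertible if and only if $\Psi f$ and $\Phi f$ are.

2. Let $U$ be smooth and geometrically connected, with $D_{F(U)}$ not split. A morphism $f:M_U\to M'_U$ is invertible as soon as its restriction to some nonempty open subset, or to some rational point, is invertible.
\end{lemma}

\begin{proof}
If $\Psi f$ and $\Phi f$ are invertible, so are $f\otimes\XX$ and $f\otimes\XT$, and hence $f$.

In the situation of part 2, the matrix of $f$ over $U\times S$ is triangular with diagonal entries in $\Lambda$. By (X4), the matrix of $f\otimes\XT$ is triangular for the lexicographic order on (length, weight), with diagonal entries in $\Fp$. As before, $f$ is invertible exactly when both diagonal parts are. These do not change under the stated restrictions.
\end{proof}

A \emph{free} motive is a finite sum of motives $R\{q\}[-r]$. Free motives are killed by $\Phi$, and $R\otimes M$ is free for every $S$-split $M$. Put $\bPsi=\Psi/p$. By Example \ref{ExS}, $\bPsi R$ is a single Jordan block of size $p$ for $\partial$. An endomorphism of $R$ therefore acts on $u_0,\dots,u_{p-1}$ by scalars congruent modulo $p$. It is invertible if one of these scalars is a unit, so $\End(R)$ is local.

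\begin{lemma}\label{SplitOff}
Every admissible $M$ is the direct sum of a free motive and a motive $M^\circ$ such that $\partial^{p-1}=0$ on $\bPsi M^\circ$.
\end{lemma}

\begin{proof}
By adjunction, a morphism $f:R\{q\}[-r]\to M$ is the same as a morphism $\Lambda\{q\}[-r]\to M_S$ over $S$. So $\Psi f(u_0)$ can be any element of weight $q$ and length $r$. Dually, since $R^\vee=R\{1-p\}$, the $u_{p-1}$-coordinate of a morphism $f':M\to R\{q\}[-r]$ can be any linear form on the part of weight $q+p-1$ and length $r$.

Suppose that $\partial^{p-1}v\neq0$ for some homogeneous $v$. Choose $f$ with $\bPsi f(u_0)=v$, and $f'$ whose $u_{p-1}$-coordinate is nonzero on $\partial^{p-1}v$. Then $f'f$ acts on $u_{p-1}$ by a unit, so $R\{q\}[-r]$ splits off. Repeat with the complement.
\end{proof}

Thus $\bPsi M$ is a module over the Hopf algebra $\Fp[\partial]/\partial^p$, and $\bPsi M^\circ$ is the sum of its Jordan blocks of size less than $p$. Recall that over this algebra free modules are injective, and that the tensor product of a free module with any module is free.

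\begin{lemma}\label{RankOne}
Let $M$ be admissible, with $\Psi M$ and $\Phi M$ of rank one. Then $M$ is invertible, and it is determined up to isomorphism by the bidegrees of $\Psi M$ and $\Phi M$.
\end{lemma}

\begin{proof}
Let $M'$ have the same bidegrees and put $P=M'\otimes M^\vee$. It suffices to show that $P\cong\Lambda$. We have $P\otimes\XX\cong\XX$ and $P\otimes\XT\cong\XT$. By (X3), the morphism $P\otimes\XX\cong\XX\to\Lambda$ extends to $P\to\Lambda$. The same argument for $P^\vee$ gives $\Lambda\to P$. Both morphisms become invertible under $\Psi$, so their composite is a unit of $\Lambda$. Hence $P=\Lambda\oplus P'$ with $\Psi P'=0$ and $\Phi P'=0$, and so $P'=0$.
\end{proof}

\subsection{The motives $N_k$}

Let $N$ be the cone of the fundamental class $\Lambda\{p-1\}\to R$. It is admissible, $\bPsi N$ is a Jordan block of size $p-1$, and $\Phi N=\Fp\{p-1\}[1]$.

Choose a morphism $R\{1\}\to R$ sending $u_0$ to $u_1$. It factors through $N\{1\}$ because $CH_p(S)=0$. Since it commutes with $\partial$, it identifies $\Psi N\{1\}$ with the span of $u_1,\dots,u_{p-1}$. Hence
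$$\Omega=\cone(N\{1\}\to R)$$
is admissible, with $\Psi\Omega=\Lambda$ and $\Phi\Omega=\Fp\{p\}[2]$. By Lemma \ref{RankOne} it is invertible and independent of the choices. For $j\ge0$ put
$$N_{2j}=\Omega^{\otimes j},\qquad N_{2j+1}=\Omega^{\otimes j}\otimes N.$$

\begin{lemma}\label{Nk}
1. The ring $\End(N_k)$ is local.

2. $N\otimes N$ is the sum of $\Omega\{p-2\}$ and a free motive. For $p=2$ we have $N_k\cong N^{\otimes k}$.

3. Write $k=2j+\sigma$ with $\sigma\in\{0,1\}$, and put $\delta_k=j(p+2)+\sigma p$. Then
$$H^{a,b}(N_k)=\begin{cases}H^{a,b}(N_\sigma\otimes\XX),& a-b\le\delta_k,\\ 0,& a-b>\delta_k.\end{cases}$$
\end{lemma}

\begin{proof}
1. Since $\Omega$ is invertible, only $N$ needs an argument. We have $\Hom(R,\Lambda\{p-1\}[1])=0$, so an endomorphism $f$ of $N$ extends to an endomorphism of its defining triangle. If $f$ acts on $u_0$ by a unit, then the resulting endomorphisms of $R$ and $\Lambda\{p-1\}$ are invertible, and so is $f$.

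2. Let $J_k$ be the Jordan block of size $k$ starting in weight $0$. There are exact sequences
\begin{gather*}
0\to J_{p-1}\{p-1\}\to J_p\otimes J_{p-1}\to J_{p-1}\otimes J_{p-1}\to0,\\
0\to J_{p-1}\{p-1\}\to J_p\{p-2\}\to J_1\{p-2\}\to0.
\end{gather*}
By Schanuel's lemma, $\bPsi(N\otimes N)^\circ=J_1\{p-2\}$. Also $\Phi(N\otimes N)=\Fp\{2p-2\}[2]$, so Lemma \ref{RankOne} applies. For $p=2$ the rank is one, and there is no free part.

3. The motive $N_k$ is an iterated extension of motives $M(Z)\{q\}[i]$ with $Z$ smooth and $\dim Z+q+i\le\delta_k$. This gives the vanishing. We also have $N_k\otimes\XX\cong N_\sigma\otimes\XX$ and $N_k\otimes\XT\cong\XT\{\delta_k-k\}[k]$. It remains to note that $H^{a,b}(\XT)=0$ for $a\le b+1$. This follows from the Beilinson--Lichtenbaum theorem \cite{V2}, because $\XT$ is \'etale locally zero.
\end{proof}

\section{The case of $GL_1(A)$}

\subsection{Arbitrary index}

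Here $\Lambda=\ZZ$ and $S=SB(A)$. Over $S$ the algebra $A$ is the endomorphism algebra of a vector bundle which becomes $\OO(1)^{\oplus n}$ over $\overline F$. By (C4), the motives of $GL_1(A)$ and $SL_1(A)$ are $S$-split. The classes $c_i$ are primitive by (C1). So with the Pontryagin product we have exterior algebras
$$\Psi(GL_1(A))=\textstyle\bigwedge(x_1,\dots,x_n)\ \supset\ \Psi(SL_1(A))=\bigwedge(x_2,\dots,x_n),$$
where $x_i$ is dual to $c_i$ and has weight $i$ and length $1$. By (C2) and Lemma \ref{Partial}, $\partial$ is the derivation with
\begin{equation}\label{Deriv}
\partial x_i=i\,x_{i+1},\qquad x_{n+1}=0.
\end{equation}

\begin{theorem}\label{Slices}
Let $A$ be any central simple algebra, and let $G$ be $GL_1(A)$ or $SL_1(A)$.

1. $M(G)\otimes\XX$ lies in $DT(\XX)$, with slices $\nu^q=\bigoplus_{|I|=q}\XX\{q\}[-l(I)]$. Here $I\subset\{1,\dots,n\}$, respectively $I\subset\{2,\dots,n\}$.

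2. The $(I,J)$-component of $\nu^q\to\nu^{q+1}[1]$ is $\pm i\,[A]$ if $J$ is obtained from $I$ by replacing $i$ with $i+1$. All other components vanish.

3. Suppose that $A$ is not split, and let $\ell$ be the least prime dividing $\ind A$. In weights $b\le\ell^2$, the rows $q>0$ of the spectral sequence for $GL_1(A)$ converge to $\widetilde H^{*,b}(GL_1(A))$.
\end{theorem}

\begin{proof}
Parts 1 and 2 follow from Lemma \ref{Partial} and \eqref{Deriv}.

For $1\le k\le n$, let $Z_k$ be the locus of reduced corank $k$ in the affine space $A$. It is smooth of codimension $k^2$. So the reduced motive of $GL_1(A)$ is an iterated extension of the motives $M(Z_k)\{k^2\}[-1]$. Over a residue field of $Z_k$ the index of $A$ divides $k$. By (X2), $M(Z_k)\otimes\XT_S=0$ for $k<\ell$. By (X3), $\widetilde M(GL_1(A))\otimes\XT_S$ therefore has no cohomology in weights $\le\ell^2$.
\end{proof}

\subsection{Prime index}

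From now on $\Lambda=\ZZ_{(p)}$, unless stated otherwise. The first lemma allows prime power degree, which we need in Section \ref{SecFail}.

\begin{lemma}\label{Isotropic}
Let $D$ be a division algebra of degree $d=p^s>1$, and let $Y=SB_{d/p}(D)$. On $\Gamma_m$ put $z_i=c_{id^2}(g)$, where $g$ acts on the $F$-vector space $D^m$. The products $z_I$, for $I\subset\{1,\dots,m\}$, give an isomorphism
$$M(\Gamma_m)\otimes\XT_Y\cong\bigoplus_I\XT_Y\{d^2|I|\}[-l(I)].$$
\end{lemma}

\begin{proof}
Suppose that the lemma holds for $\Gamma_a$. We claim that the projection and the classes $z_I$, for $I\subset\{1,\dots,a\}$, give an isomorphism
\begin{equation}\label{LH}
M(\Gamma_m)\otimes\XT_Y\cong\bigoplus_I M(V_{m,a})\otimes\XT_Y\{d^2|I|\}[-l(I)].
\end{equation}
By Lemma \ref{LocTriv} and Mayer--Vietoris, it suffices to check this over open sets $U\subset V_{m,a}$ that admit a section $\gamma$. On $U\times\Gamma_a$ we have $z_i(\gamma g')=z_i(\gamma)+z_i(g')$ by (C1). So the $z_I$ differ from the $z_I(g')$ by a unitriangular matrix over $H^{*,*}(U)$, which proves the claim.

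Now use induction on $m$ and take $a=m-1$. If a nonzero column over a field $K$ is not unimodular, then $D_K$ is not a division algebra, so $Y(K)\neq\emptyset$. By (X2) we may replace $V_{m,m-1}$ in \eqref{LH} with $D^m-\{0\}$. By (C4), the canonical class of this punctured affine space pulls back to $\pm z_m$.
\end{proof}

Let now $D$ have degree $p$, and return to the notation of Section \ref{SecPhi}. The lemma shows that $M(\Gamma_m)$ is admissible. Since the $z_i$ are primitive, $\Phi(\Gamma_m)=\bigwedge(y_1,\dots,y_m)$, where $y_i$ has weight $ip^2$ and length $1$.

The proof of \eqref{LH} also works over $S$, without the factor $\XT_Y$, for the classes $c_1,\dots,c_{ap}$ of the frame. So $M(V_{m,a})$ is admissible, and $\Gamma_m\to V_{m,a}$ is surjective on $\Psi$ and on $\Phi$. This map is $\Gamma_a$-invariant, so it kills the ideals $(x_1,\dots,x_{ap})$ and $(y_1,\dots,y_a)$. Comparing ranks gives
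\begin{equation}\label{Stiefel}
\bPsi(V_{m,a})=\bigotimes_{i=a+1}^m{\textstyle\bigwedge} P_i,\qquad \Phi(V_{m,a})={\textstyle\bigwedge}(y_{a+1},\dots,y_m),
\end{equation}
where $P_i$ is spanned by $x_{(i-1)p+1},\dots,x_{ip}$. By \eqref{Deriv}, $P_i$ is a Jordan block of size $p$. For $0<k<p$ the module $\bigwedge^kP_i$ is a summand of $P_i^{\otimes k}$, so it is free.

Put
$$w=\frac{p(p+1)}2,\qquad T=N_{p-1}\{w\}[-p],\qquad T_i=T\{(i-1)p^2\}.$$
Then $\Psi T_i$ has rank one, weight $w+(i-1)p^2$ and length $p$, and $\Phi T_i=\Fp\{ip^2\}[-1]$. These are the bidegrees of $\bigwedge^pP_i$ and $y_i$. Applying Lemmas \ref{SplitOff} and \ref{RankOne} to the reduced motive of $V_{i,i-1}$, we obtain
\begin{equation}\label{Sphere}
M(V_{i,i-1})\cong\Lambda\oplus T_i\oplus(\text{a free motive}).
\end{equation}
For $i=1$ this already decomposes $M(GL_1(D))$. For larger $i$ we lift $T_i$ to the group.

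\begin{proposition}\label{Theta}
There is a morphism $\theta_i:T_i\to M(\Gamma_i)$ such that the image of $\Psi\theta_i$ is generated by $x_{(i-1)p+1}\cdots x_{ip}$, and the image of $\Phi\theta_i$ is generated by $y_i$.
\end{proposition}

\begin{proof}
Let $X=\Gamma_i/(\Gamma_1\times\Gamma_{i-1})$ be the variety of idempotents $\varepsilon\in M_i(D)$ of reduced rank $p$. It is an affine bundle over $SB_p(M_i(D))$, which has dimension $(i-1)p^2$. The fundamental class of the latter gives a morphism $\Lambda\{(i-1)p^2\}\to M(X)$. Let $Q\to X$ be the scheme of units of $\varepsilon M_i(D)\varepsilon$. By Lemma \ref{LocTriv} it is Zariski locally a product with fibre $\Gamma_1$. Define $\kappa:Q\to\Gamma_i$ by $\kappa(g)=g+1-\varepsilon$.

We claim that, for $U$ smooth and connected,
$$\Hom(M(U)\otimes T,M(\Gamma_1)[k])=\begin{cases}\Lambda,&k=0,\\0,&k\ne0.\end{cases}$$
Decompose $M(\Gamma_1)$ by \eqref{Sphere}. The summand $T$ is invertible, so it contributes $H^{k,0}(U)$. The summand $\Lambda$ contributes a summand of $H^{k,0}(U\times\Gamma_1)/H^{k,0}(U)=0$. A summand $R\{q\}[-r]$ has $q+p-1<w$. Since $T\otimes R\cong R\{w\}[-p]$, it contributes a cohomology group of $U\times S$ of weight $q+p-1-w<0$. This proves the claim.

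Consider the Zariski sheaf on $X$ associated with $U\mapsto\Hom_{DM(U)}(T_U,M_U(Q|_U)[k])$. By the claim it is zero for $k\neq0$. For $k=0$ it is locally constant with stalk $\Lambda$, hence constant, because $X$ is irreducible. Zariski descent now gives a morphism $\tau:T_X\to M_X(Q)$ which is locally a unit multiple of the inclusion $T\to M(\Gamma_1)$. Let $\theta_i$ be the composite
$$T\{(i-1)p^2\}\to M(X)\otimes T\xrightarrow{\ \tau\ }M(Q)\xrightarrow{\ \kappa\ }M(\Gamma_i).$$

The relevant bidegree of $\Psi(\Gamma_i)$ has rank one. So to find $\Psi\theta_i$ it suffices to evaluate $c_{(i-1)p+1}\cdots c_{ip}$ on it over $\overline F$. There $X$ is an affine bundle over $Gr(p,ip)$ and $Q=\mathbf{GL}(\xi)$, where $\xi$ is the tautological bundle. By (C1), $\kappa^*c_j=c_j(g)$. The ring $\Psi(Q_{\overline F})^*$ is graded commutative and torsion free, so odd classes have square zero in it. Hence (C3) gives, for $j\ge1$,
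$$c_{j+1}(g)\cdots c_{j+p}(g)=\pm c_p(\xi)\,c_j(g)\cdots c_{j+p-1}(g).$$
By iteration,
$$\kappa^*(c_{(i-1)p+1}\cdots c_{ip})=\pm c_p(\xi)^{(i-1)p}\,c_1(g)\cdots c_p(g).$$
The map $\tau^*$ is linear over $H^{*,*}(X)$ and sends $c_1(g)\cdots c_p(g)$ to a unit of $\Lambda$. The class $c_p(\xi)^{(i-1)p}$ has degree $\pm1$ on the Grassmannian. This proves the statement on $\Psi$.

It follows that the composite $T_i\to M(\Gamma_i)\to M(V_{i,i-1})\to T_i$ is a unit in $\End(T_i)=\Lambda$. Hence $\Phi\theta_i\ne0$. Its image lies in the bidegree spanned by $y_i$.
\end{proof}

\begin{proposition}\label{MotStiefel}
$M(V_{m,a})$ is the sum of $W=\bigotimes_{i=a+1}^m(\Lambda\oplus T_i)$ and a free motive.
\end{proposition}

\begin{proof}
Multiply the unit and the $\theta_i$ in $M(\Gamma_m)$ and project to $V_{m,a}$. This gives $f:W\to M=M(V_{m,a})$. By \eqref{Stiefel}, $\Phi f$ is invertible, and $\bPsi f$ identifies $\bPsi W$ with $\bigotimes_i(\bigwedge^0P_i\oplus\bigwedge^pP_i)$. This submodule is killed by $\partial$ and has a free complement.

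Hence $\partial=0$ on $\bPsi M^\circ$, and both $\bPsi W$ and $\bPsi M^\circ$ are identified with the subquotient $\ker\partial/\operatorname{im}\partial^{p-1}$ of $\bPsi M$. So the composite $W\to M\to M^\circ$ is invertible on $\bPsi$, hence on $\Psi$. It is also invertible on $\Phi$, and Lemma \ref{Conserv} applies.
\end{proof}

\subsection{Squarefree index}\label{SecSqfree}

Suppose that $p$ divides $\ind A$ exactly once. Let $D$ be the division algebra of degree $p$ representing the $p$-primary part of $[A]$, put $m=n/p$, and keep the notation of Section \ref{SecPhi}. There is a finite extension $F'/F$ of degree prime to $p$ with $A_{F'}\cong M_m(D_{F'})$. By transfer, restriction to $F'$ detects isomorphisms. In particular $\XX_{SB(A)}\cong\XX$.

\begin{lemma}\label{Descent}
Let $G$ be $GL_1(A)$ or $SL_1(A)$, and let $W$ be a finite sum of twists and shifts of $R$ and of the $N_k$. If $W_{F'}\cong M(G)_{F'}$, then $W\cong M(G)$.
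\end{lemma}

\begin{proof}
Let $f:W_{F'}\to M(G)_{F'}$ be an isomorphism, and let $f':W\to M(G)$ be its transfer. Over $\overline F$ the morphism $f'$ is the sum of the conjugates of $f$. These all have the same diagonal part, because both motives have frames over the geometrically connected $F$-variety $S\times SB(A)$. Hence $\Psi$ kills the endomorphism $f^{-1}f'_{F'}-[F':F]$ of $W_{F'}$.

The given summands of $W_{F'}$ have local endomorphism rings and nonzero $\Psi$. No matrix entry of an endomorphism killed by $\Psi$ is an isomorphism, so such an endomorphism lies in the Jacobson radical. Thus $f'_{F'}$ is invertible, and so is $f'$.
\end{proof}

The same argument shows that $M(G)$ is a sum of motives $\Lambda\{q\}[-r]$ when $p\nmid\ind A$.

\begin{theorem}\label{MainGL}
Suppose that $p$ divides $\ind A$ exactly once. With coefficients in $\ZZ_{(p)}$,
$$M(GL_1(A))\cong\bigoplus_{I\subset\{1,\dots,m\}}T_I\ \oplus\ \bigoplus_{q,r}R\{q\}[-r]^{\oplus\alpha_{q,r}},$$
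where
$$T_I=\bigotimes_{i\in I}T_i=N_{(p-1)l(I)}\{q_I\}[-p\,l(I)],\qquad q_I=w\,l(I)+p^2(|I|-l(I)).$$
The multiplicities are given by
$$(1+t+\dots+t^{p-1})\sum_{q,r}\alpha_{q,r}t^qv^r=\prod_{i=1}^n(1+t^iv)-\prod_{i=1}^m(1+t^{w+(i-1)p^2}v^p).$$
All the summands have local endomorphism rings, so this is the unique decomposition into indecomposable motives.
\end{theorem}

\begin{proof}
Apply Proposition \ref{MotStiefel} with $a=0$ over $F'$, and then Lemma \ref{Descent}. The multiplicities are found by comparing the bigraded ranks of $\Psi$.
\end{proof}

For $n=p=2$ the decomposition is $\Lambda\oplus R(1)[1]\oplus N(3)[4]$, as in \cite[Proposition 4.4]{Sh}. For $n=p=3$ it is $\Lambda\oplus R(1)[1]\oplus R(3)[4]\oplus\Omega(6)[9]$.

\begin{corollary}\label{AllWeights}
Keep the hypotheses of Theorem \ref{MainGL}.

1. For all $a$ and $b$,
$$H^{a,b}(GL_1(A))\cong\bigoplus_{q,r}H^{a-2q+r,\,b-q}(S)^{\oplus\alpha_{q,r}}\ \oplus\ \bigoplus_I H^{a-2q_I+p\,l(I),\,b-q_I}(\XX),$$
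where $I$ runs over the subsets of $\{1,\dots,m\}$ with $p^2|I|-l(I)\ge a-b$.

2. The slice spectral sequence of $GL_1(A)$ is the direct sum of $2^m$ single rows and of shifted copies of the slice spectral sequence of $S$. We have $d_r=0$ for $r>p$, and $d_p\neq0$.
\end{corollary}

\begin{proof}
Part 1 follows from Lemma \ref{Nk}. In part 2, note that $T_I\otimes\XX$ has one slice and $R$ has $p$ consecutive slices. So only the nonvanishing needs proof.

Consider the class $\mu$ in the top row of the spectral sequence of $S$. It has total bidegree $(2p+1,p)$ and is not a boundary. Since $H^{2p+1,p}(S)=0$, some $d_r$ with $2\le r\le p$ is nonzero on it. The target of this differential is a subquotient of $H^{2r+2,r}(\XX)$, which equals $H^{2r+2,r}(\Omega)$ by (X3). Now $\Omega$ is an iterated extension of $R$, $R\{1\}[1]$ and $\Lambda\{p\}[2]$. So this group vanishes for $r<p$, and we must have $r=p$. Finally, $\alpha_{1,1}=1$.
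\end{proof}

The groups $H^{*,*}(\XX)$ in part 1 are the subject of the computation of Merkurjev and Suslin \cite{MS}.

\subsection{Index divisible by a square}\label{SecFail}

We use the following results of Bondarko \cite[Theorems 4.3.2, 5.3.1]{Bo}. Let $\mathcal A$ be an idempotent complete full additive subcategory of $DM(F)$ with $\Hom(P,P'[k])=0$ for $P,P'\in\mathcal A$ and $k>0$. Then the thick subcategory generated by $\mathcal A$ has a bounded weight structure with heart $\mathcal A$, and its Grothendieck group is that of the additive category $\mathcal A$.

\begin{proposition}\label{FailGL}
Suppose that $p^2$ divides $\ind A$. Then there is no Tate motive $W$ with $M(GL_1(A))\otimes\XT_{SB(A)}\cong W\otimes\XT_{SB(A)}$.
\end{proposition}

\begin{proof}
After an extension of degree prime to $p$ we have $A=M_m(D)$, where $D$ is a division algebra of degree $d=p^s\ge p^2$. Let $Y=SB_{d/p}(D)$. Its closed points have degrees divisible by $p$. By (X4), the ring $\End(\XT_Y)$ is nonzero and local, and Bondarko's results apply to the finite sums of the objects $\XT_Y\{q\}$. The thick subcategory they generate has Grothendieck group $\ZZ[t,t^{-1}]$, where $t^q$ is the class of $\XT_Y\{q\}$.

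Suppose that $W$ exists, and let $\chi(t)$ be the alternating count of its Tate constituents. By (X1) and (X2), $\XT_{SB(A)}\otimes\XT_Y=\XT_Y$. So Lemma \ref{Isotropic} gives $\chi(t)=\prod_{i=1}^m(1-t^{id^2})$. Over the perfect closure of $F(SB_p(D))$ the index of $A$ is $p$, by the index reduction formula. The same argument there gives $\chi(t)=\prod_{i=1}^{n/p}(1-t^{ip^2})$. The two polynomials have different coefficients of $t^{p^2}$.
\end{proof}

\section{The case of $SL_1(A)$}

\subsection{Prime degree}

Let $D$ be a division algebra of degree $p$ and put $H=SL_1(D)$. In the notation of Section \ref{SecPhi}, define
$$L_k=N_k\{b_k\}[-k],\qquad b_{2j}=j(p+2),\quad b_{2j+1}=j(p+2)+2.$$
Thus $L_1=N(2)[3]$ and $\Phi L_k=\Fp\{k(p+1)\}$. The main theorem of \cite{Me}, localized at $p$, states that
\begin{equation}\label{Merk}
M(H)\cong\bigoplus_{k=0}^{p-1}\Sym^k(L_1).
\end{equation}
In particular $M(H)$ is admissible.

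For a smooth $Z$ and a morphism $\beta:M(Z)\to L_1$, let $\beta_\bullet$ be the morphism from $M(Z)$ to the right side of \eqref{Merk} with components
$$M(Z)\xrightarrow{\ \mathrm{diag}\ }M(Z)^{\otimes k}\xrightarrow{\ \beta^{\otimes k}\ }L_1^{\otimes k}\to\Sym^k(L_1).$$

\begin{lemma}\label{PrimeSL}
1. $M(H)$ is the sum of $\bigoplus_{k=0}^{p-1}L_k$ and a free motive.

2. If $\beta:M(H)\to L_1$ is the projection given by \eqref{Merk}, then $\beta_\bullet$ is an isomorphism.
\end{lemma}

\begin{proof}
1. By Lemma \ref{Nk}, $L_1^{\otimes k}$ is the sum of $L_k$ and a free motive. Its summand $\Sym^k(L_1)$ has nonzero $\Phi$. By the Krull--Schmidt theorem it is again the sum of $L_k$ and a free motive.

2. The ring $\Psi(H)^*$ is the exterior algebra on its part of length one, and $\beta$ identifies this part with $(\Psi L_1)^*$. So $\Psi\beta_\bullet$ is invertible. The Hopf algebra $\Phi(H)^*$ has one basis element in each weight $k(p+1)$, for $0\le k<p$. The element of weight $p+1$ is primitive, so its $k$-th power is nonzero for $k<p$. So $\Phi\beta_\bullet$ is invertible as well.
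\end{proof}

\subsection{Squarefree index}

\begin{proposition}\label{Product}
$M(SL_m(D))\cong M(H)\otimes M(V_{m,1})$.
\end{proposition}

\begin{proof}
Put $G=SL_m(D)$ and $V=V_{m,1}$. We first extend $\beta$ from $H$ to $G$. The definition of $N$ gives a triangle
$$R\{2\}[-1]\to L_1\to\Lambda\{p+1\}\to R\{2\}.$$
For $Z=G$ and $Z=H$ it yields compatible exact sequences
$$H^{2p+1,p+1}(Z\times S)\to\Hom(M(Z),L_1)\to CH^{p+1}(Z)\to CH^{p+1}(Z\times S).$$
By (C4), the last group is $CH^{p+1}(S)=0$, and restriction from $G$ to $H$ is surjective on the first group.

Restriction is also surjective on the third group. Indeed, by Lemma \ref{LocTriv} there is an open subset $U\times H\subset G$ that contains $H$ as the fibre over the base point. A class on $H$ pulls back to $U\times H$ and then extends to $G$. A diagram chase now shows that $\beta$ extends to a morphism $\beta':M(G)\to L_1$.

The morphism $\beta_\bullet^{-1}\beta'_\bullet:M(G)\to M(H)$ restricts to the identity on $M(H)$. Let $\rho:M_V(G)\to M(H)_V$ be its adjoint in $DM(V)$. Over an open set $U$ that trivializes the torsor, $\rho$ is an endomorphism of $M(H)_U$. Its fibre at the base point is invertible.

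Since $V$ has a rational point, $D_{F(V)}$ is not split. By Lemma \ref{Conserv}, $\rho$ is invertible over a trivializing neighbourhood of the base point. Every other nonempty trivializing open set meets this one, so by the same lemma $\rho$ is invertible over it too. Hence $\rho$ is an isomorphism. Pushing forward to $F$ gives the result.
\end{proof}

\begin{theorem}\label{MainSL}
Suppose that $p$ divides $\ind A$ exactly once, and use the notation of Section \ref{SecSqfree}. With coefficients in $\ZZ_{(p)}$, the unique decomposition of $M(SL_1(A))$ into indecomposable motives is
$$M(SL_1(A))\cong\bigoplus_{k=0}^{p-1}\ \bigoplus_{I\subset\{2,\dots,m\}}L_k\otimes T_I\ \oplus\ \bigoplus_{q,r}R\{q\}[-r]^{\oplus\alpha'_{q,r}}.$$
Here $L_k\otimes T_I=N_{k+(p-1)l(I)}\{b_k+q_I\}[-k-p\,l(I)]$, and
$$(1+t+\dots+t^{p-1})\sum_{q,r}\alpha'_{q,r}t^qv^r=\prod_{i=2}^n(1+t^iv)-\Big(\sum_{k=0}^{p-1}\lambda_kt^{b_k}v^k\Big)\prod_{i=2}^m(1+t^{w+(i-1)p^2}v^p),$$
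where $\lambda_k=1$ for even $k$ and $\lambda_k=1+t+\dots+t^{p-2}$ for odd $k$.
\end{theorem}

\begin{proof}
Over $F'$ combine Proposition \ref{Product}, Lemma \ref{PrimeSL} and Proposition \ref{MotStiefel} with $a=1$. Then apply Lemma \ref{Descent} and compare the ranks of $\Psi$.
\end{proof}

Together with Lemma \ref{Nk}, this gives the motivic cohomology of $SL_1(A)$ in all weights. Its slice spectral sequence also has $d_r=0$ for $r>p$.

\begin{example}
For a quaternion division algebra $D$,
$$M(SL_2(D))\cong\Lambda\oplus N(2)[3]\oplus R(3)[5]\oplus R(5)[8]\oplus N(7)[12]\oplus N^{\otimes2}(9)[15].$$
\end{example}

\begin{corollary}\label{Integral}
Let $\ind A$ be squarefree, and let $G$ be $GL_1(A)$ or $SL_1(A)$. With integral coefficients, $M(G)=\bigoplus_rM_r$, where $M_r$ becomes $\bigoplus_{l(I)=r}\ZZ\{|I|\}[-r]$ over $\overline F$. Here $I$ ranges as in Theorem \ref{Slices}.
\end{corollary}

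\begin{proof}
Consider the ring homomorphism $\Psi:\End M(G)\to\End\Psi(G)$. For each summand in Theorems \ref{MainGL} and \ref{MainSL}, $\Psi$ is concentrated in a single length. So the projectors onto the parts of given length lie in the image of $\Psi$ after localization at every prime. Hence they lie in the image. To lift them to orthogonal idempotents, it suffices to show that every $f$ with $\Psi f=0$ is nilpotent.

The morphism $f\otimes\XX_{SB(A)}$ vanishes on all slices, so it is nilpotent. This settles all primes not dividing $\ind A$, with a uniform exponent. At a prime $p$ dividing $\ind A$, the morphism $f$ lies in the Jacobson radical, as in Lemma \ref{Descent}. So $\Phi f$ lies in the radical of the finite ring $\Phi(\End M(G))$, and is nilpotent. Thus $f\otimes\XT$ is nilpotent, and therefore $f$ is nilpotent at $p$.
\end{proof}

\subsection{Index divisible by a square}

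Let $\mathcal C$ be the thick subcategory generated by the motives $M(Y)\{q\}$, where $q\in\ZZ$ and $Y$ is a projective homogeneous variety under any semisimple $F$-group.

\begin{proposition}\label{FailSL}
If $p^2$ divides $\ind A$, then $M(SL_1(A))$ does not lie in $\mathcal C$.
\end{proposition}

\begin{proof}
Suppose that it does. Reduce the coefficients modulo $p$, and replace $F$ with a maximal algebraic extension of degree prime to $p$. The index is now a power of $p$, and it is still divisible by $p^2$.

Let $\mathcal A$ be the category of summands of finite sums of the generators of $\mathcal C$. We need two facts about it. First, some power of every endomorphism in $\mathcal A$ is idempotent. This follows from the nilpotence theorem \cite[Theorem 92.4]{EKM}, as the coefficients are finite. Second, every object of $\mathcal A$ is a sum of motives $U\{a\}$, where $U$ is an effective Chow motive with $CH^0(U)\neq0$. This is Karpenko's theorem \cite[Theorem 1.1]{Ka} together with the Krull--Schmidt property. The theorem applies because every finite extension of $F$ has $p$-power degree.

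Put $G=SL_1(A)$, and let $X$ be a smooth projective compactification of $G$ \cite[Section 6]{KM}. The unit of $G$ gives a decomposition $M(X)=\Fp\oplus M$. Let $A_0(X_K)$ be the integral Chow group of zero-cycles of degree zero. Then $CH_0(M_K)=A_0(X_K)/p$.

\emph{Step 1: some endomorphism of $M$ factors through an object of $\mathcal A$ and acts as the identity on $CH_0(M_K)$ for all $K/F$.}
The weight structure on $\mathcal C$ gives triangles
$$M_{<0}\to M(G)\to M_{\ge0},\qquad P\to M_{\ge0}\to M_{>0}.$$
Here $P\in\mathcal A$, while $M_{<0}$ and $M_{>0}$ are iterated extensions of objects of $\mathcal A[k]$ with $k<0$ and $k>0$ respectively. For $Z$ smooth and $P'$ a Chow motive, $\Hom(M(Z),P'[k])=0$ when $k>0$. So the inclusion $j:M(G)\to M(X)$ factors through $M_{\ge0}$, and $M(G)\to M_{\ge0}$ factors through $P$.

Restriction of Chow groups to an open subset is surjective, so $M(G)\to P$ extends to $M(X)$. We obtain an endomorphism $f$ of $M(X)$ that factors through $P$ and satisfies $fj=j$. The correspondence $f-1$ is supported on $(X-G)\times X$. By the moving lemma it acts as zero on zero-cycles. The component of $f$ on $M$ is the required endomorphism.

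\emph{Step 2: $A_0(X_K)=0$ for all $K/F$.}
Write this endomorphism as $\varphi\psi$, with $\psi:M\to P$ and $\varphi:P\to M$. Choose $s\ge1$ such that $(\psi\varphi)^s$ is idempotent, and let $P'\in\mathcal A$ be its image. Then $\varphi$ embeds $P'$ as a summand of $M$, and $(\varphi\psi)^{s+1}$ factors through $P'$.

Since $CH^a(M)=0$ for $a\le0$, the motive $P'$ is a sum of motives $U\{a\}$ with $a\ge1$. Hence $CH_0(P'_K)=0$, and by Step 1 we get $A_0(X_K)/p=0$. The variety $SL_n$ is rational, so $A_0(X_K)$ is killed by $\ind A$, which is a power of $p$. Therefore $A_0(X_K)=0$.

\emph{Step 3: $SK_1(A_K)=0$ for all $K/F$.}
We use the cycle module $K'\mapsto K_*(A_{K'})$. The generic point of $G$ gives a class in $K_1(A_{K(X)})$ of reduced norm $1$. The reduced norm commutes with residues and is injective on $K_0$, so this class is unramified on $X_K$. Evaluating it on zero-cycles defines a homomorphism from the integral group $CH_0(X_K)$ to $K_1(A_K)$ \cite{Ro}. For $g\in G(K)$ it sends $[g]-[1]$ to the class of $g$. By Step 2 all these classes vanish.

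Baek and Merkurjev \cite[Theorem 9.1]{BM} prove that $SK_1(A_K)\ne0$ for some $K/F$ whenever $\ind A$ is not squarefree and is prime to the characteristic. This contradicts Step 3.
\end{proof}

\begin{theorem}\label{Criterion}
Let $A$ be a central simple algebra over a perfect field, and let $p$ be a prime. With coefficients in $\ZZ_{(p)}$, the following are equivalent.

(a) $p^2$ does not divide $\ind A$.

(b) There is a distinguished triangle $M\to M(GL_1(A))\to W\to M[1]$, where $W$ is a Tate motive and $M\in DT(\XX_{SB(A)})$.

(c) There is such a triangle for $M(SL_1(A))$.

(d) $M(SL_1(A))$ lies in $\mathcal C$.
\end{theorem}

\begin{proof}
Assume (a), and let $G$ be either group. If $p\nmid\ind A$, then $M(G)$ is a Tate motive. Otherwise note that the morphisms
$$R\to0,\qquad N\to\Lambda\{p-1\}[1],\qquad\Omega\to N\{1\}[1]\to\Lambda\{p\}[2]$$
become invertible after tensoring with $\XT$. By Theorems \ref{MainGL} and \ref{MainSL}, there is a morphism from $M(G)$ to a Tate motive $W$ with the same property. Its fibre is also the fibre of $M(G)\otimes\XX\to W\otimes\XX$, so it lies in $DT(\XX)$. This proves (b) and (c).

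In (c), the motive $M$ is compact. By (X1) it lies in the localizing subcategory generated by the twists of $M(SB(A))$. It therefore lies in the thick subcategory they generate, which gives (d).

Finally, (b) implies (a) by Proposition \ref{FailGL}, and (d) implies (a) by Proposition \ref{FailSL}.
\end{proof}

\begin{thebibliography}{EKM}

\bibitem[Ba]{Ba} T. Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. 22 (2017), 363--395.

\bibitem[BM]{BM} S. Baek, A. Merkurjev, \emph{Suslin's conjecture on the group $SK_1$ of a central simple algebra}, arXiv:2612.28954.

\bibitem[Bo]{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

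\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.

\bibitem[Ga]{Ga} W. S. Gant, \emph{A geometric splitting of the motive of $GL_n$}, arXiv:2406.14687.

\bibitem[KL]{KL} B. Kahn, M. Levine, \emph{Motives of Azumaya algebras}, arXiv:0710.1614.

\bibitem[Ka]{Ka} N. Karpenko, \emph{Upper motives of outer algebraic groups}, in: Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. 18, Springer, 2010.

\bibitem[KM]{KM} N. Karpenko, A. Merkurjev, \emph{Motivic decomposition of compactifications of certain group varieties}, arXiv:1402.5520.

\bibitem[Ke]{Ke} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem[Me]{Me} A. Merkurjev, \emph{Motivic decomposition of certain special linear groups}, Trans. Amer. Math. Soc. 369 (2017), 555--574.

\bibitem[MS]{MS} A. Merkurjev, A. Suslin, \emph{Motivic cohomology of the simplicial motive of a Rost variety}, J. Pure Appl. Algebra 214 (2010), 2017--2026.

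\bibitem[Mi]{Mi} H. Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985), 411--419.

\bibitem[Pu]{Pu} O. Pushin, \emph{Higher Chern classes and Steenrod operations in motivic cohomology}, K-Theory 31 (2004), 307--321.

\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem[Sh]{Sh} E. Shinder, \emph{On motives of algebraic groups associated to a division algebra}, arXiv:1202.3090.

\bibitem[Ta]{Ta} F. Tanania, \emph{A Serre-type spectral sequence for motivic cohomology}, arXiv:2208.03254.

\bibitem[Vi]{Vi} A. Vishik, \emph{Isotropic motives}, arXiv:1904.09263.

\bibitem[V1]{V1} V. Voevodsky, \emph{Motives over simplicial schemes}, J. K-Theory 5 (2010), 1--38.

\bibitem[V2]{V2} V. Voevodsky, \emph{On motivic cohomology with $\ZZ/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.

\end{thebibliography}

\end{document}
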